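\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\mass{\mathbf{m}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[$c_0$ is prime and $E_2$ is not]{Dichotomies for homomorphisms and distortion: $c_0$ is prime and $E_2$ is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Borel homomorphism from the equivalence relation $\R^\N/c_0$ to an analytic equivalence relation is, on some copy of $\R^\N/c_0$, either a reduction or constant. In particular $\R^\N/c_0$ is prime. For $1\le p<\infty$ we prove the opposite: there is a $K_\sigma$ group $H\supseteq\ell_p$ such that $\R^\N/\ell_p$ is smooth on each coset of $H$, and yet $E_2$ is not Borel reducible to $\R^\N/H$. So $E_2$ is regular but not prime, which answers a question of Clemens. The counterexample rests on a strengthening of the distortion of $\ell_1$.
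\end{abstract}
\maketitle

\section{Introduction}

Let $E$ and $F$ be equivalence relations on Polish spaces $X$ and $Y$. A Borel map $f\colon X\to Y$ is a \textbf{homomorphism}, written $f\colon E\to_B F$, when $x\mathrel{E}x'$ implies $f(x)\mathrel{F}f(x')$. It is a \textbf{reduction} when the converse implication holds too. We write $E\le_B F$ if there is a reduction, and use $<_B$ and $\sim_B$ accordingly. A relation is \textbf{smooth} if it is reducible to equality on a Polish space.

A \emph{dichotomy for homomorphisms} for $E$ says that whenever $E\not\le_B F$, every homomorphism from $E$ to $F$ collapses a large part of $E$. For $E_0$ this is classical. Kanovei, Sabok, and Zapletal proved such a dichotomy for $=^+$ \cite[Theorem~6.24]{KSZ}. Shani proved one for $E_0^\N$ \cite{ShaniE3}, and one for the finite Friedman--Stanley jumps with targets classifiable by countable structures \cite{ShaniFS}. All of these relations are classifiable by countable structures.

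Here we study the basic orbit equivalence relations which are not so classifiable, the turbulent relations that come from the classical Banach spaces. For a subgroup $H$ of $\R^\N$, let $E_H$ be the relation $x-y\in H$. The relation $E_2$ is defined on $2^\N$, identified with the power set of $\N$, by
\[
x\mathrel{E_2}y\iff \sum_{n\in x\triangle y}\frac1{n+1}<\infty .
\]
It is known that $E_2\sim_B E_{\ell_1}\le_B E_{\ell_p}$ for $1\le p<\infty$, and that $E_{c_0}$ is bireducible with equality modulo the density zero ideal. See \cite{DH,Kanovei} for this and for further background. We show that $c_0$ satisfies a dichotomy, and that the $\ell_p$ spaces do not.

\begin{thm}\label{thm:c0}
Let $F$ be an analytic equivalence relation and $f\colon E_{c_0}\to_B F$. There is a Borel reduction $\varphi$ of $E_{c_0}$ to itself such that either
\begin{itemize}
\item $f\circ\varphi$ is a reduction of $E_{c_0}$ to $F$, or
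\item the range of $f\circ\varphi$ lies in a single $F$-class.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:lp}
Let $1\le p<\infty$. There is a $K_\sigma$ subgroup $H$ of $\R^\N$, containing $\ell_p$, such that
\begin{itemize}
\item the restriction of $E_{\ell_p}$ to each coset of $H$ is smooth, and
\item $E_2$ is not Borel reducible to $E_H$.
\end{itemize}
\end{thm}

\subsection{Primeness for equivalence relations}
The following pigeonhole principles for quotient spaces were introduced by Clemens.

\begin{defn}[Clemens \cite{Clemens}]
$E$ is \textbf{prime to} $F$ if for every $f\colon E\to_B F$ there is an $F$-class $C$ with $E\le_B E\restriction f^{-1}(C)$. A Borel equivalence relation $E$ with at least two classes is
\begin{itemize}
\item \textbf{prime} if it is prime to every Borel $F$ such that $E\not\le_B F$;
\item \textbf{regular} if it is prime to every Borel $F$ such that $F<_B E$.
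\end{itemize}
\end{defn}

Prime relations are regular, and Clemens \cite[Question~4.2]{Clemens} asked whether the converse holds. One candidate for a counterexample was $E_0^\N$, which Shani \cite{ShaniE3} showed to be prime. To our knowledge, no turbulent orbit equivalence relation was previously known to be prime.

\begin{thm}\label{thm:prime}\leavevmode
\begin{enumerate}
\item $E_{c_0}$ is prime to every analytic $F$ such that $E_{c_0}\not\le_B F$. In particular, $E_{c_0}$ is prime.
\item If $E_2\le_B E\le_B E_{\ell_p}$ for some $1\le p<\infty$, then $E$ is not prime. In particular, no such $E_{\ell_p}$ is prime.
\item $E_2$ is regular and not prime.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is immediate from Theorem~\ref{thm:c0}. For (2), let $H$ be as in Theorem~\ref{thm:lp}. A reduction of $E$ to $E_{\ell_p}$ is a homomorphism to $E_H$, and $E$ is smooth on each of its fibers. Since $E_2\le_B E$, the relation $E$ is neither smooth nor reducible to $E_H$.

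The regularity in (3) is a consequence of two theorems of Hjorth, and we recall the argument. First, a Borel relation reducible to $E_2$ is either essentially countable or bireducible with $E_2$ \cite{HjorthBanach}. Second, $E_2$ is turbulent, so any Borel homomorphism from $E_2$ to a relation classifiable by countable structures sends a comeager set into one class \cite[Theorem~3.18]{HjorthBook}. Thus if $F<_BE_2$, any $f\colon E_2\to_B F$ has a comeager fiber $C$. The second theorem shows that $E_2\restriction C$ is not essentially countable, and then the first gives $E_2\le_B E_2\restriction C$.
\end{proof}

In Section~\ref{sec:nonBorel} we add a short observation on the non-Borel case. Once analytic targets are allowed, graph isomorphism and the universal orbit equivalence relation are not prime.

\subsection{Distortion}
The line between $c_0$ and $\ell_p$ in Theorem~\ref{thm:prime} is familiar from Banach space theory. Lipschitz functions on the sphere of $c_0$ can be stabilized on a subspace, by Gowers \cite{Gowers92}. This fails for every $\ell_p$, by Odell and Schlumprecht \cite{OS}. We borrow methods from both papers, but neither result applies as it stands.

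For $c_0$, pairs of classes cannot be stabilized, because $\limsup_n|x(n)-y(n)|$ is an invariant of the pair. We use transitivity to replace an uncontrolled value of this invariant by a prescribed one. For $\ell_p$, a copy of $E_2$ provides only the \emph{subsums} of a block sequence, with no scalar multiples. So we need a stronger form of distortion, which is proved in Section~\ref{sec:distortion}.

\section{A dichotomy for homomorphisms for $c_0$}

\subsection{A reformulation}
Let $Q_k=\{j2^{-k}: 0\le j\le 2^k\}$ and $D=\prod_kQ_k$. Then $E_{c_0}\le_B E_{c_0}\restriction D$. To see this, send $x$ to the family $\min(1,\max(0,x(n)-j))$ indexed by $(n,j)\in\N\times\Z$, list this family as a sequence, and round its $k$-th term to $Q_k$. So Theorem~\ref{thm:c0} follows by applying the next result to the pullback of the target relation. Note that here $F$ is not assumed to extend $E_{c_0}$.

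\begin{thm}\label{thm:canon}
Let $F$ be an analytic equivalence relation on $\R^\N$. There is a continuous reduction $\varphi$ of $E_{c_0}\restriction D$ to $E_{c_0}$ such that either
\begin{enumerate}[(I)]
\item $\varphi(x)\mathrel F\varphi(y)$ implies $x-y\in c_0$, or
\item $\varphi(x)\mathrel F\varphi(y)$ for all $x,y\in D$.
\end{enumerate}
\end{thm}

\subsection{Ultrafilters on pairs of words}
A \emph{word} is a nonempty finite sequence from $\Q\cap[0,1]$. The distance between two words of the same length is the maximum of the coordinatewise distances. For $r\in\Q\cap[0,1]$, let $P_r$ be the set of pairs of words of equal length which are at distance $r$. It is a semigroup under concatenation in both coordinates.

For $A\subseteq P_r$ put $z^{-1}A=\{z': zz'\in A\}$. The ultrafilters on $P_r$ form a compact right topological semigroup $\beta P_r$, where $A\in qq'$ if and only if $\{z: z^{-1}A\in q'\}\in q$. See \cite{HS}.

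An \emph{ordered space} is a finite, linearly ordered metric space with distances in $\Q\cap[0,1]$.

\begin{fact}[Ne\v set\v ril \cite{Nesetril}]\label{fact:ramsey}
For every ordered space $B$ and every finite number of colors there is an ordered space $C$ with the following property. For each coloring of $\{(u,v)\in C^2: u\le v\}$ there is an order preserving isometric copy of $B$ in $C$ on which the color of $(u,v)$ depends only on $d(u,v)$.
\end{fact}

This is the Ramsey theorem for finite ordered rational metric spaces, applied once for each distance in $B$, with the metric of $C$ then truncated at $1$. Note that $u\mapsto(d(u,c))_{c\in C}$ embeds $C$ isometrically into the words of length $|C|$.

\begin{lemma}\label{lem:ultra}
There are idempotents $q_r\in\beta P_r$, for $r\in\Q\cap[0,1]$, with the following property. For any ordered space $B$ and any sets $A_{uv}\in q_{d(u,v)}$, for $u\le v$ in $B$, there are words $w(u)$ such that $(w(u),w(v))\in A_{uv}$ for all $u\le v$.
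\end{lemma}
\begin{proof}
Call an ordered space $B$ together with sets $A_{uv}\subseteq P_{d(u,v)}$ a \emph{request}, and call $w$ as in the statement a \emph{solution}. Say that $q\in\prod_r\beta P_r$ \emph{accepts} the request if $A_{uv}\in q_{d(u,v)}$ for all $u\le v$. This is a clopen condition on $q$. So the set $\mathcal G$ of all $q$ which accept only solvable requests is closed.

$\mathcal G$ is a subsemigroup. Suppose $q,q'\in \mathcal G$ and $qq'$ accepts $(A_{uv})$. Using $q$, find $w$ such that $(w(u),w(v))^{-1}A_{uv}\in q'_{d(u,v)}$ for all $u\le v$. Using $q'$, find a solution $w'$ for these sets. Then $u\mapsto w(u)w'(u)$ solves $(A_{uv})$.

$\mathcal G$ is nonempty. Otherwise, by compactness, there are finitely many unsolvable requests such that each $q$ accepts one of them. Let $B$ be an ordered space containing all their underlying spaces. Color a pair of words by the list of those sets, among the finitely many occurring in the requests, to which it belongs. By Fact~\ref{fact:ramsey} there is an isometric map $w$ from $B$ into the words of some length such that the color of $(w(u),w(v))$, for $u\le v$, depends only on $d(u,v)$. For each distance $r$ in $B$, let $q_r$ be principal at one of these pairs at distance $r$. Choose the other $q_r$ arbitrarily. Then $q$ accepts one of the requests, and a restriction of $w$ solves it. This is a contradiction.

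By the Ellis--Numakura lemma, $\mathcal G$ contains an idempotent.
\end{proof}

Fix these ultrafilters. For $r>0$, let $q_{-r}$ be the image of $q_r$ under the map which swaps the two words. It is also idempotent. In an ordered space, define the \emph{signed distance} $\delta(u,v)$ to be $d(u,v)$ if $u\le v$ and $-d(u,v)$ otherwise. Lemma~\ref{lem:ultra} now reads:
\begin{itemize}
\item[$(*)$] given sets $A_{uv}\in q_{\delta(u,v)}$ for all $u,v\in B$, there is an isometric map $w$ from $B$ into the words of some length with $(w(u),w(v))\in A_{uv}$ for all $u,v$.
\end{itemize}

\subsection{A game}
We use an unfolded game, as is common in Ramsey theory for analytic sets (compare \cite{Gowers02}). Write $F$ as the projection of a $G_\delta$ set $\tilde F\subseteq\R^\N\times\R^\N\times2^\N$. Let $\alpha,\beta$ be words of equal length, or both empty, and let $\eps\in\Q\cap(0,1]$. Round $n$ of the game $G(\alpha,\beta,\eps)$ is played as follows.
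\begin{itemize}
\item Player II plays $(r_n,A_n,i_n)$, where $r_n\in\Q$, $|r_n|\le\min(1,2\eps)$, $A_n\in q_{r_n}$, and $i_n\in\{0,1\}$. This move is \emph{active} if $r_n\ge\eps$.
\item Player I answers with some $z_n\in A_n$.
\end{itemize}
The \emph{outcome} is the pair $(a,b)=(\alpha,\beta)z_0z_1\cdots$ of infinite sequences. Player II wins if infinitely many moves are active and $(a,b,(i_n)_n)\in \tilde F$. This payoff set is $G_\delta$, so the game is determined \cite[Theorem~20.5]{Kechris}.

\begin{lemma}\label{lem:I}
If player I has a winning strategy in each of these games, then alternative (I) of Theorem~\ref{thm:canon} holds.
\end{lemma}
\begin{proof}
Fix a winning strategy for each game. Let $\pi$ be a position consistent with the strategy of its game, with II to move, and let $r,i$ be legal. Let $S(\pi,r,i)$ be the set of answers that the strategy gives to the moves $(r,A,i)$, as $A$ ranges over $q_r$. This set meets every member of $q_r$, so it belongs to $q_r$.

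We define finite sets $\Pi_k$ of such positions, and isometric maps $w_k$ from $Q_k$ into the words of some length. For $s\in\prod_{j<k}Q_j$ write $w(s)=w_0(s(0))\cdots w_{k-1}(s(k-1))$. The set $\Pi_k$ consists of the positions passed on from step $k-1$, together with the initial positions of the games $G(w(s),w(t),\eps)$ for $s,t\in\prod_{j<k}Q_j$ and $0<\eps\in Q_k$.

Give $Q_k$ its usual order, so that $\delta(u,v)=v-u$. By $(*)$, choose $w_k$ so that
\[
(w_k(u),w_k(v))\in S(\pi,v-u,i)
\]
whenever $\pi\in\Pi_k$, $u,v\in Q_k$, $i\in\{0,1\}$, and $v-u$ is legal in the game of $\pi$. For each such $\pi,u,v,i$, pass on to $\Pi_{k+1}$ one extension of $\pi$ in which II plays some $(v-u,A,i)$ and the strategy answers $(w_k(u),w_k(v))$.

Let $\varphi(x)=w_0(x(0))w_1(x(1))\cdots$. This is a continuous reduction, since each $w_k$ is isometric. Suppose that $x-y\notin c_0$ and $(\varphi(x),\varphi(y))\in F$. Exchanging $x$ and $y$ if necessary, we may assume that
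\[
e=\limsup_k|y(k)-x(k)|=\limsup_k\,(y(k)-x(k))>0 .
\]
Choose a dyadic $\eps$ with $\eps<e<2\eps$. Choose $k$ so that $\eps\in Q_k$ and $|y(j)-x(j)|\le2\eps$ for all $j\ge k$. Finally, choose $(i_n)_n$ with $(\varphi(x),\varphi(y),(i_n)_n)\in\tilde F$.

The construction yields a run of $G(w(x\restriction k),w(y\restriction k),\eps)$, consistent with the strategy, in which $r_n=y(k+n)-x(k+n)$, the bits are $i_n$, and the outcome is $(\varphi(x),\varphi(y))$. Player II wins this run, a contradiction.
\end{proof}

\subsection{Concluding the proof}
It remains to treat the case that II has a winning strategy $\tau$ in some game $G(\alpha,\beta,\eps)$. We have no control over the numbers $r_n$ which $\tau$ plays. We therefore compose three runs, so that the distance between the two ends is exactly $\eps$ at every step.

\begin{claim}\label{claim:quad}
Let $r_1,r_2,r_3$ be rationals with $|r_j|\le\min(1,2\eps)$, at least two of which are $\ge\eps$. Let $A_j\in q_{r_j}$. Then $q_\eps$ contains the set of pairs $(w_0,w_3)\in P_\eps$ for which there are words $w_1,w_2$ with
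\[
(w_0,w_1)\in A_1,\qquad (w_2,w_1)\in A_2,\qquad (w_2,w_3)\in A_3 .
\]
\end{claim}
\begin{proof}
Take a cycle $u_0,u_1,u_2,u_3$ whose edges have lengths $|r_1|,|r_2|,|r_3|,\eps$. Contract the edge of length $0$, if there is one. Each length is at most the sum of the others. So the path metric, truncated at $1$, gives each edge its assigned length.

Orient the edges as dictated by
\[
\delta(u_0,u_1)=r_1,\quad \delta(u_2,u_1)=r_2,\quad \delta(u_2,u_3)=r_3,\quad \delta(u_0,u_3)=\eps .
\]
One of $r_1,r_3$ is positive, so the cycle is not a directed cycle, and the orientation extends to a linear order. By $(*)$ for this ordered space, the set in the claim meets every member of $q_\eps$.
\end{proof}

\begin{claim}\label{claim:tree}
There are $\alpha',\beta'$ and a nonempty tree $T$ of finite sequences from $P_\eps$ such that:
\begin{itemize}
\item for each $t\in T$, the set $\{z: t^\frown z\in T\}$ is in $q_\eps$;
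\item for each branch $(z_n)_n$ of $T$, the pair $(\alpha',\beta')z_0z_1\cdots$ is in $F$.
\end{itemize}
\end{claim}
\begin{proof}
For $A\in q_r$ let $A^\star=\{z\in A: z^{-1}A\in q_r\}$. As $q_r$ is idempotent, $A^\star\in q_r$, and $z^{-1}A^\star\in q_r$ for every $z\in A^\star$ \cite[Lemma~4.14]{HS}. This will allow a run to wait, by accumulating several pairs into a single move of I.

Play against $\tau$ until it first makes an active move. Let $\pi$ be the resulting position. Let $(\alpha',\beta')$ be $(\alpha,\beta)$ followed by the moves which I has made in $\pi$.

We build $T$ by recursion. To each node we attach, for $j=1,2,3$:
\begin{itemize}
\item a position $\pi_j$ consistent with $\tau$, ending in a move $(r_j,A_j,i_j)$ of II;
\item a \emph{pending} pair $y_j$, which is either empty or in $A_j^\star$.
\end{itemize}
One of the three indices is the \emph{leader}, and the last moves of the other two positions are active. At the root, each $\pi_j$ is $\pi$, each $y_j$ is empty, and the leader is $1$.

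The immediate successors of a node are the pairs $(w_0,w_3)$ which Claim~\ref{claim:quad} provides for the sets $y_j^{-1}A_j^\star\in q_{r_j}$. For each such pair, fix witnesses $w_1,w_2$. Append $(w_0,w_1)$ to $y_1$, append $(w_2,w_1)$ to $y_2$, and append $(w_2,w_3)$ to $y_3$. Now $y_j\in A_j^\star$ for all $j$. In the position of the leader, let I play the pending pair, reset that pair to be empty, and let $\tau$ respond. If the response is active, the lead passes cyclically to the next index. This defines the data at the successor.

Fix a branch of $T$. The lead changes infinitely often, since otherwise the last leader would produce a run consistent with $\tau$ with only finitely many active moves. So all three runs are infinite, and II wins them. Let $a_0$ and $a_2$ be $\alpha'$ followed by the successive words $w_0$, respectively $w_2$. Let $a_1$ and $a_3$ be $\beta'$ followed by the successive words $w_1$, respectively $w_3$. The three outcomes are $(a_0,a_1)$, $(a_2,a_1)$, and $(a_2,a_3)$. They all belong to $F$, and so $a_0\mathrel F a_3$.
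\end{proof}

Let $B_k$ be the ordered space consisting of $\eps Q_k$ and one more point $\infty$, which is the largest point and is at distance $\eps$ from all the others. Using $(*)$, recursively choose isometric maps $w_k$ from $B_k$ into words so that
\[
\big((w_j(\eps s(j)),\,w_j(\infty)) : j\le k\big)\in T\qquad\text{for all } s\in\prod_{j\le k}Q_j .
\]
Each step involves only finitely many nodes of $T$. Put $\varphi(x)=\alpha' w_0(\eps x(0))w_1(\eps x(1))\cdots$. Then $\varphi$ is a continuous reduction of $E_{c_0}\restriction D$ to $E_{c_0}$, and every $\varphi(x)$ is $F$-equivalent to $\beta'w_0(\infty)w_1(\infty)\cdots$. This is alternative (II), and Theorem~\ref{thm:canon} is proved.

\section{Distortion by subsums}\label{sec:distortion}

In this section a \emph{vector} is a finitely supported sequence of nonnegative reals. Its \emph{mass} is $\mass(u)=\sum_nu(n)$. Products, quotients, minima $u\wedge v$, and positive parts $u^+$ are taken coordinatewise, and $\langle x,w\rangle=\mass(xw)$. We write $u<v$ if $\supp u$ lies entirely before $\supp v$.

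A sequence of vectors $u_0<u_1<\cdots$ is \textbf{fine} if $\mass(u_n)\to0$ and $\sum_n\mass(u_n)=\infty$. A \textbf{subsum} is a vector $\sum_{n\in A}u_n$ with $A$ finite. Note that every tail of a fine sequence is fine.

\begin{thm}\label{thm:distortion}
There are sets $S_k$, $k\in\N$, of vectors with mass in $[1,2]$, such that:
\begin{enumerate}
\item if $k<l$, $\mu\in S_k$, and $\nu\in S_l$, then $\mass(\mu\wedge\nu)\le2^{-k}$;
\item every fine sequence has a subsum in each $S_k$.
\end{enumerate}
\end{thm}

We follow Odell and Schlumprecht \cite{OS} in factoring $\mu$ as $xw$, with $x$ in Schlumprecht's space and $w$ in its dual, by maximizing $\sum\mu\log w$. Their pigeonhole argument finds a good average at some uncontrolled scale, and then normalizes it. We cannot normalize, and Lemma~\ref{lem:flat} replaces that step.

\subsection{Schlumprecht's norm}
Let $\lambda(n)=\log_2(n+1)$. For $m,n\ge1$ we have $\lambda(mn)\le\lambda(m)\lambda(n)$ and $\lambda(n^k)\le k\lambda(n)$. Schlumprecht's norm \cite{Schlumprecht} is the $1$-unconditional norm which satisfies
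\[
\|x\|=\max\Big(\|x\|_\infty,\ \sup_{j\ge2}\frac{\|x\|_{(j)}}{\lambda(j)}\Big),
\qquad
\|x\|_{(j)}=\sup_{I_1<\dots<I_j}\ \sum_{t=1}^j\|x\restriction I_t\| .
\]
Here the $I_t$ are intervals, possibly empty. The norms $\|x\|_{(j)}$ increase with $j$, and
\[
\|x\|_{(1)}=\|x\|,\qquad \|x\|_{(j)}\le\lambda(j)\|x\|,\qquad \|x\|_{(j)}\le\mass(x).
\]
Let $B_j$ be the set of vectors $w$ such that $\langle x,w\rangle\le\|x\|_{(j)}$ for all $x$. It is convex and closed under decreasing coordinates, and $\|x\|_{(j)}=\max_{w\in B_j}\langle x,w\rangle$. Directly from the definitions,
\begin{equation}\label{eq:balls}
B_j/\lambda(j)\subseteq B_1,\qquad\text{and}\qquad w_1+\dots+w_N\in B_{Nj}\ \text{ if } w_1<\dots<w_N \text{ are in } B_j .
\end{equation}
The next lemma is a variant of the estimate for rapidly increasing sequences in \cite{GM}.

\begin{lemma}\label{lem:upper}
There is $N_0$ such that the following holds for all $N\ge N_0$. Let $x_1<\dots<x_N$ be vectors and $L_1,\dots,L_N$ positive integers such that
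\[
\|x_i\|_{(j)}\le\lambda(Nj)\ \text{ for } j\le L_i,\qquad \mass(x_i)\le\lambda(L_{i'})\ \text{ for } i<i' .
\]
Then $\|x_1+\dots+x_N\|_{(J)}\le4N$ for all $J\le N^{1/4}$.
\end{lemma}
\begin{proof}
Let $x=\sum_ix_i$. Unwinding the definition of $\|x\|_{(J)}$ gives a finite forest, with at most $J$ roots, whose nodes $t$ carry vectors $w_t$ as follows.
\begin{itemize}
\item A leaf carries a unit coordinate vector. For a leaf we put $j_t=1$.
\item Any other node has $j_t\ge2$ children with successive vectors, and $w_t$ is their sum divided by $\lambda(j_t)$.
\item The roots have successive vectors, whose sum $w$ satisfies $\langle x,w\rangle=\|x\|_{(J)}$.
\end{itemize}
By \eqref{eq:balls}, $w_t\in B_{j_t}/\lambda(j_t)$ and $w\in B_J$.

Let $M_t$ be the product of $j_s$ over the strict ancestors $s$ of $t$. Put $R=\sqrt N$, and call $t$ \emph{high} if $M_t<R$. Siblings are either all high or all not high. In each tree, the high nodes without high children satisfy $\sum1/M_t=1$, so there are at most $R$ of them. Every other high node has at least two high children. Hence there are at most $2JR$ high nodes in total.

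Let $c_i=\langle x_i,w\rangle$. We always have $c_i\le\|x_i\|_{(J)}\le\lambda(J)\|x_i\|\le\lambda(N)^2$. We will show that $c_i\le3$ for all but at most $7JR$ indices $i$. This gives
\[
\|x\|_{(J)}\le3N+7N^{3/4}\lambda(N)^2,
\]
which is at most $4N$ for large $N$.

Ignore those $i$ with $c_i=0$. There are at most $J$ indices $i$ for which $\supp x_i$ meets the supports of two roots. For any other $i$, let $t(i)$ be the deepest node whose support contains $\supp x_i\cap\supp w$. Write $j=j_{t(i)}$ and $M=M_{t(i)}$. By the submultiplicativity of $\lambda$,
\[
c_i\le\frac{\|x_i\|_{(j)}}{\lambda(M)\lambda(j)} .
\]
So $c_i\le3$ in each of the following cases.
\begin{itemize}
\item If $M\ge R$, then $c_i\le\|x_i\|/\lambda(M)\le\lambda(N)/\lambda(M)\le2$.
\item If $\lambda(j)\ge\mass(x_i)$, then $c_i\le1$.
\item If $j\le L_i$ and $Mj\ge R$, then $Nj\le(Mj)^3$, and $c_i\le\lambda(Nj)/\lambda(Mj)\le3$.
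\end{itemize}
If none of these applies, then $t(i)$ is high, and one of the following two cases holds.

\emph{Case 1: $Mj<R$.} If $t(i)$ is a leaf, then it determines $i$. Otherwise its children are high, and $\supp x_i$ meets the supports of at least two of them. The first of these children determines $i$. So this case covers at most $4JR$ indices.

\emph{Case 2: $j>L_i$ and $\lambda(j)<\mass(x_i)$.} If $i<i'$ were both in this case, with $t(i)=t(i')$, we would have $\lambda(j)>\lambda(L_{i'})\ge\mass(x_i)$, a contradiction. So this case covers at most $2JR$ indices.
\end{proof}

\subsection{Factoring a subsum of prescribed mass}

\begin{lemma}\label{lem:flat}
Let $m,\eta>0$ and $J\ge 1$. Every fine sequence has a subsum $\mu$, with $m\le\mass(\mu)\le2m$, for which there are vectors $x,w$ supported in $\supp\mu$ such that
\[
w\in B_1,\qquad \|x\|_{(J)}\le32m,\qquad \mass\big((\mu-xw)^+\big)\le\eta m .
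\]
\end{lemma}
\begin{proof}
Fix $N\ge\max(N_0,J^4)$ and let $\delta=m/N$. By grouping the terms of a tail of the fine sequence, we get subsums $u_0<u_1<\cdots$ with masses in $[\delta,2\delta]$. For $L\ge1$ let
\[
C_L=\operatorname{conv}\bigcup_{j\le L}\frac{B_j}{\lambda(Nj)},
\qquad
h_L(i)=\max_{w\in C_L}\ \sum_{n\in\supp u_i}u_i(n)\log w(n).
\]
By compactness the maximum is attained, at a vector whose support is exactly $\supp u_i$.

We have $C_1\subseteq C_L\subseteq B_1=\lambda(N)C_1$. So $h_L(i)-h_1(i)$ increases with $L$ and lies in $[0,2\delta\log\lambda(N)]$. Passing to a subsequence of $(u_i)$, assume that for each $L$ it converges as $i\to\infty$. The limits form a bounded increasing sequence. Hence we can fix $L$ such that
\begin{equation}\label{eq:stable}
\text{for every }L'\ge L,\qquad h_{L'}(i)-h_L(i)<\eta\delta/6\quad\text{for all large } i .
\end{equation}

Let $w_i\in C_L$ attain $h_L(i)$, and write $w_i=\sum_{j\le L}a_{ij}w_{ij}/\lambda(Nj)$. Here $w_{ij}\in B_j$ is supported in $\supp u_i$, and $(a_{ij})_{j\le L}$ is a probability vector. Passing to a further subsequence, assume that there is a probability vector $(a_j)_{j\le L}$ with $a_{ij}\le a_j+1/L$ for all $i,j$. By \eqref{eq:balls}, for any set $A$ of $N$ indices,
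\begin{equation}\label{eq:merge}
\sum_{i\in A}w_i\ \le\ \sum_{j\le L}\Big(a_j+\frac1L\Big)\frac{\sum_{i\in A}w_{ij}}{\lambda(Nj)}\ \in\ 2B_1 .
\end{equation}

We now choose indices $i_1<\dots<i_N$, integers $L_s\ge L$, and vectors $x_s$. At step $s$, first take $L_s$ so large that $\mass(x_{s'}/2\delta)\le\lambda(L_s)$ for all $s'<s$. Then take $i_s$ satisfying the inequality in \eqref{eq:stable} for $L'=L_s$. Write $u=u_{i_s}$, let $w^*\in C_{L_s}$ attain $h_{L_s}(i_s)$, and let $x_s=u/w^*$ on $\supp u$.

Differentiating along the segment from $w^*$ to any $w'\in C_{L_s}$ gives
\begin{equation}\label{eq:first}
\langle x_s,w'\rangle\le\mass(u)\le2\delta .
\end{equation}
Therefore $\|x_s/2\delta\|_{(j)}\le\lambda(Nj)$ for all $j\le L_s$.

Next let $\rho=w_{i_s}/w^*$ on $\supp u$. By \eqref{eq:first}, $\sum u\rho\le\sum u$. By \eqref{eq:stable}, $\sum u\log\rho>-\eta\delta/6$. So
\[
\sum u\,(\rho-1-\log\rho)<\eta\delta/6 .
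\]
The function $\rho-1-\log\rho$ is nonnegative, and it exceeds $1/6$ when $\rho\le1/2$. Thus $u$ has mass at most $\eta\delta$ on the set where $\rho\le1/2$. Outside this set, $u\le2u\rho=2x_sw_{i_s}$.

Let $\mu=\sum_su_{i_s}$, $x=4\sum_sx_s$, and $w=\frac12\sum_sw_{i_s}$. Then $w\in B_1$ by \eqref{eq:merge}. Lemma~\ref{lem:upper} gives $\|x\|_{(J)}\le4\cdot2\delta\cdot4N=32m$. Finally, $\mass((\mu-xw)^+)\le N\eta\delta=\eta m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:distortion}}
Choose integers $n_k\ge N_0$ with
\[
n_{k+1}\ge n_k^4\qquad\text{and}\qquad \frac2{n_k}+\frac{128}{\sqrt{\lambda(n_k)}}\le2^{-k}.
\]
Let $S_k$ be the set of vectors $\mu$, with mass in $[1,2]$, for which there are vectors $x,w$ such that
\[
w\in B_{n_k}/\lambda(n_k),\qquad \|x\|_{(J)}\le128\ \text{ for } J\le n_k^{1/4},\qquad \mass\big((\mu-xw)^+\big)\le1/n_k .
\]

For (1), let $x,w$ witness $\mu\in S_k$ and let $x',w'$ witness $\nu\in S_l$, where $k<l$. Since $w'\in B_1$, we have $\langle x,w'\rangle\le128$. Since $n_k\le n_l^{1/4}$, we have $\langle x',w\rangle\le128/\lambda(n_k)$. By the Cauchy--Schwarz inequality,
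\[
\mass(\mu\wedge\nu)\le\frac2{n_k}+\sum\sqrt{xw\,x'w'}\le\frac2{n_k}+\sqrt{\langle x,w'\rangle\langle x',w\rangle}\le2^{-k}.
\]

For (2), let $n=n_k$. Apply Lemma~\ref{lem:flat} $n$ times, to successive tails of the fine sequence, with $m=\eta=1/n$. This gives subsums $\mu_1<\dots<\mu_n$ with witnesses $x_i,w_i$. Put $y_i=n\lambda(n)x_i/32$. In the $i$-th application take $J=L_i$, where $L_i$ is so large that $\mass(y_{i'})\le\lambda(L_i)$ for all $i'<i$. Then $\|y_i\|_{(j)}\le\lambda(n)$ for $j\le L_i$, so Lemma~\ref{lem:upper} applies to $y_1,\dots,y_n$. It follows that
\[
x=\lambda(n)\sum_ix_i=\frac{32}{n}\sum_iy_i,\qquad w=\frac1{\lambda(n)}\sum_iw_i
\]
witness that $\sum_i\mu_i\in S_k$. \qed

\section{A counterexample for $E_2$}

We now prove Theorem~\ref{thm:lp}. Fix $1\le p<\infty$. For a finitely supported $v\in\R^\N$, let $\hat v$ be the vector $(|v(n)|^p)_n$.

\subsection{A construction}
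We use the coding of Maurey and Rosenthal \cite{MR}. Fix an injection $\sigma$ into $\N$ from the set of finite sequences of finitely supported elements of $\Q^\N$. A sequence $v_0<v_1<\cdots$ of such elements is \textbf{special} if, for every $n$,
\[
\hat v_n\in S_{k}\quad\text{and}\quad\min\supp v_n\ge k,\qquad\text{where } k=\sigma(v_0,\dots,v_{n-1}).
\]
We call $v_n$ a \emph{piece} of the sequence, and $k$ its \emph{type}. The special sequences form a closed subset $\mathcal S$ of a countable power of a countable discrete set. For $s=(v_n)_n\in\mathcal S$, let $\bar s=\sum_nv_n\in\R^\N$.

Let $V$ be the group of finitely supported functions $c\colon\mathcal S\to\Z$, with its natural standard Borel structure. Put $\bar c=\sum_sc(s)\bar s$, and define
\[
H=\ell_p+\{\bar c: c\in V\}.
\]

\begin{lemma}\label{lem:indep}
If $c\in V$ is nonzero, then $\bar c\notin\ell_p$.
\end{lemma}
\begin{proof}
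Let $s_1,\dots,s_m$ list the support of $c$, and let $K=2m\max_i|c(s_i)|$. Fix $k$ with $2mK^p2^{-k}\le1/2$. The \emph{range} of a piece is the least interval containing its support.

The $s_i$ are distinct and $\sigma$ is injective. So for every large enough $M$, the pieces of $s_1,\dots,s_m$ whose ranges meet $[M,\infty)$ have pairwise distinct types, all at least $k$. Among those whose range is contained in $[M,\infty)$, choose a piece $v$ whose range is as short as possible. Say that $v$ belongs to $s_1$. Each other $s_i$ has at most two pieces whose ranges meet the range of $v$, since the middle one of three would have a shorter range.

Let $T$ be the set of $n\in\supp v$ such that $|v'(n)|\ge|v(n)|/K$ for one of these other pieces $v'$. For such $n$ and $v'$ we have $\hat v(n)\le K^p(\hat v\wedge\hat v')(n)$. By Theorem~\ref{thm:distortion}(1),
\[
\sum_{n\in T}\hat v(n)\le2mK^p2^{-k}\le1/2 .
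\]
For $n\in\supp v\setminus T$ we have $|\bar c(n)|\ge|v(n)|/2$. Since $\mass(\hat v)\ge1$, we get $\sum_{n\ge M}|\bar c(n)|^p\ge2^{-p-1}$. This holds for all large $M$, so $\bar c\notin\ell_p$.
\end{proof}

By the lemma, $(y,c)\mapsto y+\bar c$ is an injective Borel map from $\ell_p\times V$ onto $H$. By the Lusin--Souslin theorem, the map
\[
\kappa\colon H\to V,\qquad \kappa(y+\bar c)=c,
\]
is Borel. It is a group homomorphism with kernel $\ell_p$. On a coset $a+H$, the map $x\mapsto\kappa(x-a)$ therefore reduces $E_{\ell_p}$ to equality. This proves the first bullet of Theorem~\ref{thm:lp}.

\begin{claim}
$H$ is $K_\sigma$.
\end{claim}
\begin{proof}
The set $\{\bar s: s\in\mathcal S\}$ lies in $[-2,2]^\N$, and $\ell_p$ is $K_\sigma$. So it is enough to show that any limit of elements $\bar s_i$ lies in $H$. Write $s_i=(v^i_n)_n$. After passing to a subsequence, one of the following holds.

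In the first case, $v^i_n$ is eventually constant for each $n$. Then the limit is $\bar s$ for some $s\in\mathcal S$. In the second case, for some $n$ the pieces $v^i_n$ are pairwise distinct. Then $\min\supp v^i_{n+1}\to\infty$, by the injectivity of $\sigma$. So the limit is also the pointwise limit of $v^i_0+\dots+v^i_n$. These are bounded in $\ell_p$, so the limit is in $\ell_p$.
\end{proof}

\subsection{Lifting a homomorphism}
We write $+$ for symmetric difference on $2^\N$. Let $\phi(g)=\sum_{n\in g}\frac1{n+1}$ and $I=\{g:\phi(g)<\infty\}$. With the norm $\phi$, this is a Polish group whose translation action on $2^\N$ is turbulent and induces $E_2$. For a finite binary string $t$, let $[t]$ be the set of its infinite extensions.

\begin{lemma}\label{lem:lift}
Let $f\colon E_2\to_BE_H$. There are a Borel map $f'\colon2^\N\to\R^\N$, a string $t$, and a dense $G_\delta$ set $C\subseteq[t]$ such that:
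\begin{enumerate}
\item $f'(x)-f(x)\in H$ for all $x$;
\item $f'$ is continuous on $C$;
\item if $x\in C$ and $g\subseteq[|t|,\infty)$ is finite, then $x+g\in C$ and $f'(x+g)-f'(x)\in\ell_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in2^\N$ and $g\in I$, let $\rho(x,g)=\kappa(f(x+g)-f(x))\in V$. Write $\rho_s(x,g)\in\Z$ for its value at $s\in\mathcal S$. Then
\begin{equation}\label{eq:cocycle}
\rho_s(x+g,h)=\rho_s(x,g+h)-\rho_s(x,g).
\end{equation}
Let $Z(x)$ be the set of $s$ for which $\rho_s(x,\cdot)$ is not constant on any comeager subset of $I$. By \eqref{eq:cocycle}, $Z(x+g)=Z(x)$ for $g\in I$.

The set $Z(x)$ is countable. Indeed, the Borel sets $\{g:\rho_s(x,g)\ne0\}$, for $s\in Z(x)$, are nonmeager. If there were uncountably many such $s$, infinitely many of these sets would be comeager in the same basic open set. They would then have a common point $g$, but $\rho(x,g)$ has finite support.

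Category quantifiers preserve Borel sets, so the relation $s\in Z(x)$ is Borel. By the Lusin--Novikov theorem, $Z$ gives a Borel homomorphism from $E_2$ to $=^+$, the equality of countable sets. By turbulence \cite[Theorem~3.18]{HjorthBook}, $Z(x)$ is equal to a fixed countable set $Z_0$ for comeager many $x$.

For $s\notin Z(x)$, let $\gamma_s(x)$ be the generic value of $\rho_s(x,\cdot)$. For $s\in Z(x)$, let $\gamma_s(x)=0$. Only finitely many $\gamma_s(x)$ are nonzero, again because each $\rho(x,g)$ has finite support. So we obtain a Borel map $\gamma\colon2^\N\to V$. Put
\[
f'(x)=f(x)+\overline{\gamma(x)},\qquad \rho'(x,g)=\kappa(f'(x+g)-f'(x)).
\]
For $s\notin Z(x)$, \eqref{eq:cocycle} gives $\gamma_s(x+g)=\gamma_s(x)-\rho_s(x,g)$, and so $\rho'_s(x,g)=0$. Thus, on a comeager subset of $2^\N\times I$, the map $\rho'$ takes values supported in $Z_0$. There are only countably many such values.

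Hence $\rho'$ is constant on a comeager subset of some $[t]\times W$, where $W\subseteq I$ is an open ball, say of radius $2\delta$. Extending $t$, assume that $1/(|t|+1)<\delta$. Let $W'$ be the concentric ball of radius $\delta$, and let $n\ge|t|$. The homeomorphism $(x,g)\mapsto(x+\{n\},g+\{n\})$ maps $[t]\times W'$ into $[t]\times W$. So for comeager many $(x,g)\in[t]\times W'$,
\[
\rho'(x,\{n\})=\rho'(x,g)-\rho'(x+\{n\},g+\{n\})=0 .
\]
By the Kuratowski--Ulam theorem, $\rho'(x,\{n\})=0$ for comeager many $x\in[t]$.

Take a dense $G_\delta$ subset of $[t]$ on which this holds for all $n\ge|t|$ and on which $f'$ is continuous. Let $C$ be the intersection of its translates by the finite subsets of $[|t|,\infty)$.
\end{proof}

\subsection{A block form}
The following is the standard stabilizer argument, as in \cite{DH}.

\begin{lemma}\label{lem:block}
Let $f'$ be as in Lemma~\ref{lem:lift}. There are $z\in2^\N$, disjoint finite sets $b_n$ with $\frac1{n+1}\le\phi(b_n)\le\frac2{n+1}$, and finitely supported $u_0<u_1<\cdots$ in $\Q^\N$, possibly zero, such that for every $A\subseteq\N$,
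\[
f'(z_A)-f'(z)-\sum_{n\in A}u_n\in\ell_p,\qquad\text{where } z_A=z+\bigcup_{n\in A}b_n .
\]
\end{lemma}
\begin{proof}
Write $C=\bigcap_nO_n$, where the $O_n$ are decreasing dense open subsets of $[t]$. We choose strings $t\subseteq t_0\subsetneq t_1\subsetneq\cdots$, integers $0=m_0<m_1<\cdots$, and sets $b_n\subseteq[|t_n|,|t_{n+1}|)$ of the required size. Let $G_n$ be the finite group generated by $b_0,\dots,b_{n-1}$. We require, for all $g\in G_n$ and $x,x'\in C\cap[t_n]$:
\begin{enumerate}[(a)]
\item $\|(f'(x+g)-f'(x))\restriction[m_n,\infty)\|_{\ell_p}\le2^{-n}$;
\item $\|(f'(x+g)-f'(x'+g))\restriction[0,m_n)\|_{\ell_p}\le2^{-n}$;
\item $[t_n]+g\subseteq O_n$.
\end{enumerate}
For $n=0$ only (c) needs attention. Given $t_n$, choose $b_n$ beyond $|t_n|$, and extend $t_n$ to a string $t'$ longer than $\max b_n$. For each $m$, consider the set of $x\in C\cap[t']$ which satisfy (a) at stage $n+1$, for all $g\in G_{n+1}$, with $m$ in place of $m_{n+1}$. These sets are relatively closed and increasing, and they cover $C\cap[t']$. By the Baire category theorem, one of them contains $C\cap[t'']$ for some $t''\supseteq t'$. This gives $m_{n+1}$. Extend $t''$ to get (b), by continuity, and extend it again to get (c).

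Let $z=\bigcup_nt_n$. By (c), $z_A\in C$ for all $A$. Let $J_n=[m_n,m_{n+1})$ and $u_n=(f'(z+b_n)-f'(z))\restriction J_n$. Fix $A$ and $n$. On $J_n$, the following estimates hold in the $\ell_p$ norm.
\begin{itemize}
\item By (b) at stage $n+1$, $f'(z_A)$ is within $2^{-n-1}$ of $f'(z_{A\cap[0,n]})$.
\item By (a) at stage $n$, $f'(z_{A\cap[0,n]})$ is within $2^{-n}$ of $f'(z_{A\cap\{n\}})$.
\end{itemize}
On $J_n$, the difference $f'(z_{A\cap\{n\}})-f'(z)$ is $u_n$ if $n\in A$ and $0$ otherwise. The errors are summable, which gives the conclusion. Finally, replace each $u_n$ by a rational vector supported in $J_n$ and within $2^{-n}$ of it.
\end{proof}

\subsection{Concluding the proof}
Suppose that $f$ is a Borel reduction of $E_2$ to $E_H$. Then so is $f'$. For the sequence $(u_n)$ of Lemma~\ref{lem:block}, write $u_A=\sum_{n\in A}u_n$. We obtain
\begin{equation}\label{eq:red}
u_A\in H\iff z_A\mathrel{E_2}z\iff A\in I .
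\end{equation}

\begin{claim}\label{claim:small}
If $A\in I$, then $u_A\in\ell_p$.
\end{claim}
\begin{proof}
Otherwise, split $A$ into successive finite sets $A_j$ with $\|u_{A_j}\|_{\ell_p}\ge1$. For $y\subseteq\N$, let $\theta(y)=\sum_{j\in y}u_{A_j}$. By \eqref{eq:red}, $\theta(y)\in H$. Moreover, $\theta(y)-\theta(y')\in\ell_p$ if and only if $y\triangle y'$ is finite. So $\kappa\circ\theta$ is a Borel reduction of $E_0$ to equality on $V$, which is impossible.
\end{proof}

Every infinite set has an infinite subset in $I$, so the claim implies that $\|u_n\|_{\ell_p}\to0$. By \eqref{eq:red}, $u_\N\notin\ell_p$. Therefore the nonzero vectors $\hat u_n$ form a fine sequence.

Apply Theorem~\ref{thm:distortion}(2) repeatedly to tails of this sequence. We get successive finite sets $A_0,A_1,\dots$ such that $s=(u_{A_j})_j$ is special. Let $A=\bigcup_jA_j$. Then $u_A=\bar s\in H$, so $A\in I$ by \eqref{eq:red}. By Claim~\ref{claim:small}, $\bar s\in\ell_p$. But every piece of $s$ has norm at least $1$. This contradiction completes the proof of Theorem~\ref{thm:lp}.

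\section{Orbit equivalence relations which are not Borel}\label{sec:nonBorel}

Clemens \cite[Question~4.2]{Clemens} also asked whether the universal orbit equivalence relation is prime. For a non-Borel relation it is natural to allow analytic targets. We observe that the answer is then negative, by results of Sami \cite{Sami}. The same argument applies to graph isomorphism.

\begin{prop}
Let $E$ be induced by a continuous action of a Polish group $G$ on a Polish space. Suppose that $E$ is not Borel and has a perfect set of inequivalent points. Then there is an analytic $F\supseteq E$ such that $E\not\le_BF$ and $E$ is not prime to $F$.
\end{prop}
\begin{proof}
Work relative to a real in which the action, and a countable dense subgroup $G_0$ of $G$, are recursively presented. Let $\omega_1^x$ be the least ordinal not recursive in $x$. The relation $\omega_1^x\le\omega_1^y$ is analytic, and its equivalence classes are Borel. We use two theorems from \cite{Sami}. The orbit of $x$ is $\mathbf\Pi^0_{\omega_1^x+2}$, and $E$ is Borel on any invariant Borel set whose orbits have bounded Borel rank.

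By the Kuratowski--Ulam theorem, a prewellordering of a Polish space with the Baire property has a nonmeager level \cite[8.49]{Kechris}. So for each $x$, the map $g\mapsto\omega_1^{g\cdot x}$ has a nonmeager level set. This set is invariant under left translation by $G_0$, so it is comeager. Let $\tau(x)$ be the corresponding value. The map $\tau$ is $E$-invariant.

Category quantifiers preserve analytic sets and Borel sets. Hence the relation $\tau(x)\le\tau(y)$ is analytic, and the level sets of $\tau$ are Borel. Let $x\mathrel Fy$ if and only if $\tau(x)=\tau(y)$. By Sami's theorems, $E$ is Borel on each $F$-class. So the identity map shows that $E$ is not prime to $F$. Finally, a reduction of $E$ to $F$ would give an analytic wellordering of a perfect set, which is impossible.
\end{proof}

We do not know whether the target $E_H$ in Theorem~\ref{thm:lp} can be replaced by an orbit equivalence relation of a Polish group action.

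\end{document}
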